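\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage[arrow, matrix]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\brd}{B_r(\delta)}
\newcommand{\inv}{^{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tra}{\ar@{-}}

\title{Conjugation in Brauer algebras by removing one arc at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shalile classified three kinds of conjugacy in the monoid of scalar multiples of Brauer diagrams. We give a short proof of this classification, for every field and every parameter, by an induction which removes one horizontal arc. It needs no rewriting rules for diagrams, no decomposition matrices and no modular character theory. The same induction recovers the structure of the ordinary and modular character tables. We also correct the list of $(uv,vu)$-conjugacy classes for parameter zero and even degree.
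\end{abstract}

\maketitle

\section*{Introduction}

The Brauer algebra $\brd$, introduced in \cite{Brauer}, does for the orthogonal and symplectic groups what the symmetric group $\Sigma_r$ does for the general linear group. Its basis diagrams, multiplied by powers of the parameter $\delta$, form a monoid $H$ containing $\Sigma_r$. Conjugacy in groups extends to monoids in several ways, three of which are compared in \cite{KM}. One may conjugate by units, identify $uv$ with $vu$, or ask for equal character values. In \cite{Shalile}, Armin Shalile determined all three relations for $H$. The purpose of this paper is to give a simpler proof of that classification.

The first relation is governed by Shalile's generalized cycle type. This is the easy case, and Theorem~\ref{thm sigma} only condenses the original argument.

The second relation is governed by Ram's cycle type \cite{Ram}. The central result of \cite{Shalile} is that diagrams of the same cycle type are $(uv,vu)$-conjugate, even by moves of a restricted kind. It is proved there by encoding diagrams as words, checking a list of rewriting rules on pictures, and reaching a normal form through a case analysis. We use rectangular diagrams instead. A diagram with a horizontal arc factors as $ca$, where $c$ carries the arc, and $ac$ has two columns fewer and the same cycle type. A single identity, equation~\eqref{eq key}, performs this reduction inside $H$. This gives Theorem~\ref{thm main}, and the list of classes in Theorem~\ref{thm uv} follows without any use of characters.

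For the third relation, \cite{Shalile} studies minimal polynomials, determines the shape of the character table from results on decomposition matrices \cite{HP}, and appeals to the linear independence of modular characters of symmetric groups. Here the passage from $ca$ to $ac$ turns every character value directly into one of a symmetric group (Proposition~\ref{prop trace}). The classes are then separated by the characteristic polynomial of a permutation matrix (Theorem~\ref{thm chi}). The shape of the character tables becomes a by-product (Theorem~\ref{thm table}).

Two statements in \cite{Shalile} need amending. For $\delta=0$ and $r$ even there is one more $(uv,vu)$-class than is listed, and the recipe for the $p'$-part of a partition is misstated; see Remarks~\ref{rk zero} and~\ref{rk ppart}. Our references follow the numbering of the arXiv version.

We know of no other proof that covers all fields and parameters. Ram \cite[Theorem 3.1]{Ram} reduced character values to standard diagrams in the generic case. Kudryavtseva and Mazorchuk \cite[Theorem 1]{KM} showed that $(uv,vu)$-conjugacy is detected by complex characters in regular group-bound semigroups with finite $\mathcal D$-classes, and the classes for $\delta=1$ are described in \cite{ABKKMM}. However, $H$ is not group-bound if $\delta$ has infinite order, and is not regular if $\delta=0$ and $r$ is even.

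Our tools are familiar. The zigzag idempotent of Section~\ref{section uv} is the usual device for treating $\delta=0$ (see \cite{HP}), and it also occurs in \cite{Shalile}. Induction on the number of columns is standard for Brauer algebras \cite{CDM}, as is cyclic rotation in computing the trace of a category \cite{BGHL}. The modules $\Delta(W)$ are the cell modules of \cite{GL} in the categorical form of \cite{SS}, and similar induced modules separate classes in \cite{KM}. What is new is the short route from these tools to the classification.

\section{Preliminaries}

\subsection{Diagrams and monoids}
Fix a field $F$ of characteristic $p\geq 0$, an element $\delta\in F$ and an integer $r\geq 1$. We put $\delta^0=1$, also when $\delta=0$.

For $m,n\geq 0$, an $(m,n)$-diagram is a perfect matching on an upper row of $m$ dots and a lower row of $n$ dots. An arc is \emph{horizontal} if its ends lie in one row, and is a \emph{through arc} otherwise. Let $x$ be an indeterminate and put
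$$G(m,n)=\{x^kd \mid k\geq 0,\ d \text{ an $(m,n)$-diagram}\},\qquad G_n=G(n,n).$$
To multiply $u\in G(m,n)$ by $v\in G(n,s)$, place $u$ above $v$, identify the middle rows and replace each loop by a factor $x$. This product is associative. The $(n,n)$-diagrams without horizontal arcs form the group $\Sigma_n$. For a partition $\alpha$, let $\gamma_\alpha\in\Sigma_{|\alpha|}$ be a permutation with cycle lengths $\alpha$. Let $e$ be the $(2,2)$-diagram with two horizontal arcs.

Let $B(m,n)$ be the $F$-vector space with basis the $(m,n)$-diagrams, with the products obtained by setting $x=\delta$. Then $B_n(\delta)=B(n,n)$ is the Brauer algebra, and $H$ is the image of $G_r$ in $\brd$. A preimage in $G_r$ of $h\in H$ is called a \emph{lift} of $h$. All modules are finite-dimensional right modules.

\begin{defn}
Two elements $h_1,h_2\in H$ are
\begin{enumerate}[(i)]
\item \emph{$\Sigma_r$-conjugate} if $h_2=\sigma\inv h_1\sigma$ for some $\sigma\in\Sigma_r$;
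\item \emph{$(uv,vu)$-conjugate} if they are joined by a chain of steps $uv\to vu$ with $u,v\in H$;
\item \emph{$\chi$-conjugate} if they have the same trace on every $\brd$-module.
\end{enumerate}
\end{defn}

\subsection{The cycle type}
Joining the two dots in each column of an $(n,n)$-diagram $d$ produces a union of closed paths. Orient such a path, and take the absolute value of the difference between the numbers of through arcs traversed downwards and upwards. The \emph{cycle type} of $x^kd$ is the multiset of these numbers, together with $k$ further zeros. We write it as $(\alpha,0^l)$, where $\alpha$ is a possibly empty partition with positive parts.

A closed path has as many upper as lower dots, hence as many upper as lower horizontal arcs. It follows that $|\alpha|\equiv n \pmod 2$.

For $n\geq 2$, let $c=c_n$ be the $(n,n-2)$-diagram which joins upper dot $i$ to lower dot $i$ for $i\leq n-2$, and joins the upper dots $n-1$ and $n$.

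\begin{lem}\label{lem basic}
\begin{enumerate}[(i)]
\item If $u\in G(m,n)$ and $v\in G(n,m)$, then $uv$ and $vu$ have the same cycle type.
\item Let $g\in G_n$ have cycle type $(\alpha,0^l)$. If $g$ has no horizontal arc, then $|\alpha|=n$ and $g$ is $\Sigma_n$-conjugate to $x^l\gamma_\alpha$. Otherwise $|\alpha|<n$ and $g$ is $\Sigma_n$-conjugate to $ca$ for some $a\in G(n-2,n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $u$ and $v$ are diagrams. Glue the lower row of each to the upper row of the other, obtaining closed curves on a cylinder. The curves which miss the upper row of $u$ are the loops of $uv$, and they have winding number $0$. The others are the closed paths of $uv$. The number attached to such a path is, up to sign, its net number of crossings of that row, which is its winding number. So the cycle type of $uv$ lists the absolute winding numbers of all the curves. This description is symmetric in $u$ and $v$.

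(ii) The first case is the conjugacy theorem for $\Sigma_n$. In the second case $|\alpha|$ is at most the number of through arcs, which is less than $n$, and $g$ has an upper horizontal arc. Conjugation permutes the columns, so we can move this arc to the dots $n-1$ and $n$. Erasing the arc and its two dots leaves $a$.
\end{proof}

\section{$\Sigma_r$-conjugacy classes}

Walk once around a closed path of a diagram, writing $U$, $L$ or $T$ for each upper horizontal, lower horizontal or through arc. The multiset of the resulting words, each taken up to rotation and reversal, is the \emph{generalized cycle type} of the diagram.

\begin{thm}[{\cite[Theorem 2.6]{Shalile}}]\label{thm sigma}
The generalized cycle type is a complete invariant of diagrams under $\Sigma_r$-conjugacy.
\end{thm}

\begin{proof}
Permuting columns does not change the words. Conversely, take two closed paths with the same word. Either the word is a power of $T$, or it can be rotated to begin with $U$. In both cases we can read it on each path by starting at an upper dot and leaving along its arc. Number the columns cyclically in the order in which they are met. Given the dot of column $i$ where the $i$th arc starts, the $i$th letter determines the dot of column $i+1$ where it ends, and the next arc starts at the other dot of that column. So the two numbered paths coincide. Matching all the paths of two diagrams in this way gives a conjugating permutation.
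\end{proof}

Conjugation leaves scalars unchanged. Hence non-zero elements $\delta^id_1$ and $\delta^jd_2$ are $\Sigma_r$-conjugate exactly when $\delta^i=\delta^j$ and the diagrams $d_1,d_2$ have the same generalized cycle type.

\section{$(uv,vu)$-conjugacy classes}\label{section uv}

\subsection{Elements with the same cycle type}
We work with the restricted moves of \cite[Definition 3.6]{Shalile}. Let $\sim$ be the equivalence relation on $G_n$ generated by
\begin{enumerate}[(M1)]
\item $g\sim\sigma\inv g\sigma$ for $\sigma\in\Sigma_n$;
\item $g\sim gq$ for $q\in G_n$ with $qg=g$.
\end{enumerate}
Both moves have the form $uv\to vu$, so they preserve the cycle type by Lemma~\ref{lem basic}(i). The converse contains Theorems 3.8 and 3.12 of \cite{Shalile}.

\begin{thm}\label{thm main}
Let $n\geq 1$. If $g_1,g_2\in G_n$ have the same cycle type, then $g_1\sim g_2$. In particular, elements of $H$ with lifts of the same cycle type are $(uv,vu)$-conjugate.
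\end{thm}

For $n\geq 3$, let $z$ be the zigzag $(n-2,n)$-diagram. It joins upper dot $i$ to lower dot $i$ for $i<n-2$, upper dot $n-2$ to lower dot $n$, and lower dot $n-2$ to lower dot $n-1$. For $n=4$ we have
$$c=\begin{array}{c}\xymatrix@=0.8pc{\bullet\tra[d]&\bullet\tra[d]&\bullet\tra[r]&\bullet\\ \bullet&\bullet&&}\end{array},\qquad
z=\begin{array}{c}\xymatrix@=0.8pc{\bullet\tra[d]&\bullet\tra[drr]&&\\ \bullet&\bullet\tra[r]&\bullet&\bullet}\end{array}.$$
Then $zc=1$. Hence the map
$$\iota:G_{n-2}\to G_n,\qquad \iota(y)=cyz,$$
is multiplicative, and it preserves cycle types by Lemma~\ref{lem basic}(i). For any $a\in G(n-2,n)$, the idempotent $q=cz$ satisfies $q\cdot ca=ca$. So (M2) gives
\begin{equation}\label{eq key}
ca\ \sim\ ca\cdot cz\ =\ \iota(ac).
\end{equation}

\begin{lem}\label{lem iota}
If $y\sim y'$ in $G_{n-2}$, then $\iota(y)\sim\iota(y')$ in $G_n$.
\end{lem}

\begin{proof}
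Being multiplicative, $\iota$ preserves (M2). For (M1), extend $\sigma\in\Sigma_{n-2}$ to $\bar\sigma\in\Sigma_n$ fixing $n-1$ and $n$. Then $\bar\sigma c=c\sigma$, and \eqref{eq key} gives
\[\iota(y)\sim\bar\sigma\inv cyz\bar\sigma=c(\sigma\inv yz\bar\sigma)\sim\iota(\sigma\inv yz\bar\sigma c)=\iota(\sigma\inv y\sigma).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We use induction on $n$. Let $(\alpha,0^l)$ be the common cycle type. If $|\alpha|=n$, both elements are conjugate to $x^l\gamma_\alpha$ by Lemma~\ref{lem basic}(ii). Otherwise both have a horizontal arc. If $n=2$, both then equal $x^{l-1}e$. If $n\geq 3$, we may conjugate and assume that $g_i=ca_i$ for $i=1,2$. The elements $a_1c$ and $a_2c$ of $G_{n-2}$ have the same cycle type by Lemma~\ref{lem basic}(i), so $a_1c\sim a_2c$ by induction. By \eqref{eq key} and Lemma~\ref{lem iota},
\[g_1\sim\iota(a_1c)\sim\iota(a_2c)\sim g_2.\qedhere\]
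\end{proof}

\begin{rk}
If $g_1$ and $g_2$ are diagrams, the chain can be chosen to consist of diagrams. Indeed, a closed path with winding number $j>0$ occupies at least $j$ columns, with equality only if it has no horizontal arc. One with winding number $0$ occupies at least two, with equality only for a copy of $e$. So if $n=|\alpha|+2l$, the two diagrams are $\Sigma_n$-conjugate. Otherwise $n\geq3$ and each has an upper horizontal arc which is not part of a copy of $e$. Removing these arcs creates no loop in $a_ic$, and the induction stays among diagrams.
\end{rk}

\subsection{The classes in $H$}
It remains to account for elements having several lifts. Call a cycle type \emph{null} if it has a zero part and at least two parts.

\begin{thm}[{cf.\ \cite[Corollary 7.2]{Shalile}}]\label{thm uv}
Let $h_1,h_2\in H$ have lifts $g_1,g_2$ of cycle types $(\alpha,0^l)$ and $(\beta,0^m)$.
\begin{enumerate}[(i)]
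\item For $\delta\neq0$, they are $(uv,vu)$-conjugate if and only if $\alpha=\beta$ and $\delta^l=\delta^m$.
\item For $\delta=0$, they are $(uv,vu)$-conjugate if and only if the two cycle types are equal or both null.
\end{enumerate}
\end{thm}

\begin{proof}
($\Longrightarrow$) Each stated condition is an equivalence relation on cycle types. A step $uv\to vu$ in $H$ lifts to a step in $G_r$, which preserves the cycle type. So it suffices to check the condition for two lifts of one element. If $\delta\neq0$, these are $x^id$ and $x^jd$ with $\delta^i=\delta^j$, and the condition holds. If $\delta=0$, only $0$ has more than one lift. Its lifts are the $x^kd$ with $k\geq1$, and their cycle types are null.

($\Longleftarrow$) In (i), assume $l\leq m$. Then $x^{m-l}g_1$ is a lift of $h_1$ with the cycle type of $g_2$, and Theorem~\ref{thm main} applies. In (ii) it suffices, by the same theorem, to find a lift of $0$ with a given null type $(\alpha,0^l)$ occurring in $G_r$. Start with $x^l\gamma_\alpha$ if $\alpha$ is non-empty, and with $x^{l-1}e$ if $\alpha$ is empty. The exponent of $x$ is positive in both cases. Now apply $\iota$ until $G_r$ is reached.
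\end{proof}

\begin{rk}\label{rk zero}
Corollary 7.2(iii) of \cite{Shalile} puts all cycle types with a zero part into one class when $\delta=0$. This agrees with (ii) for odd $r$. For even $r$, the diagrams of cycle type $(0)$ form a class of their own. The case $r=2$ can be seen directly. Here $H=\Sigma_2\cup\{e,0\}$ is commutative, so $e$ is not $(uv,vu)$-conjugate to $0=\delta e$.
\end{rk}

\section{Traces and eigenvalues}

\subsection{Modules over the Brauer category}
To pass from $ca$ to $ac$ inside a trace, we let rectangular diagrams act as well.

\begin{defn}
A \emph{$G$-module} $M$ consists of finite-dimensional $F$-vector spaces $M_n$ for $n\geq0$, and linear maps $M_m\to M_n$, $w\mapsto wu$, for $u\in G(m,n)$. We require $w1=w$, $(wu)v=w(uv)$ and $w(xu)=\delta\,wu$. In particular, $M_n$ is a $B_n(\delta)$-module.
\end{defn}

\begin{ex}\label{ex modules}
\begin{enumerate}[(i)]
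\item Every $\brd$-module $N$ is of the form $M_r$. Take $M_n=N\otimes_{\brd}B(r,n)$.
\item Let $W$ be an $F\Sigma_k$-module, with $k\geq 0$. Let $I(k,n)\subseteq B(k,n)$ be spanned by the diagrams with an upper horizontal arc. Such an arc survives left multiplication by $\Sigma_k$ and right multiplication by any diagram. So
$$\Delta(W)_n=W\otimes_{F\Sigma_k}\bigl(B(k,n)/I(k,n)\bigr)$$
defines a $G$-module. It has $\Delta(W)_k=W$, and $\Delta(W)_n=0$ for $n<k$.
\end{enumerate}
\end{ex}

\subsection{Reduction to symmetric groups}

\begin{prop}\label{prop trace}
Let $M$ be a $G$-module and let $g\in G_n$ have cycle type $(\alpha,0^l)$. Then
$$\tr(g\mid M_n)=\delta^l\,\tr(\gamma_\alpha\mid M_{|\alpha|}).$$
Moreover, $g$ on $M_n$ and $\delta^l\gamma_\alpha$ on $M_{|\alpha|}$ have the same Jordan blocks for each non-zero eigenvalue in an algebraic closure of $F$.
\end{prop}

\begin{proof}
If $P$ and $Q$ are linear maps in opposite directions, then $PQ$ and $QP$ have the same trace. They also have the same Jordan blocks for each non-zero eigenvalue, because $P$ intertwines them and is an isomorphism between the corresponding generalized eigenspaces.

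By Lemma~\ref{lem basic}(ii) we may assume that $g=x^l\gamma_\alpha$ or $g=ca$. The first case is immediate. In the second, replace $ca$ on $M_n$ by $ac$ on $M_{n-2}$. This has the same cycle type, so induction on $n$ applies.
\end{proof}

Thus, in any representation of $\brd$, diagrams of the same cycle type have the same characteristic polynomial, and their non-zero eigenvalues are $\delta^l$ times roots of unity. Their minimal polynomials agree up to a power of the indeterminate, and their non-zero eigenvalues have the same geometric multiplicities. This recovers Theorems 4.1 and 4.9 of \cite{Shalile}.

\subsection{The character tables}
This subsection is not needed for the classification. Let $\lambda$ be a $p$-regular partition of $k$, with Specht module $S^\lambda$ and simple top $D^\lambda$. The cell module of $B_{k+2t}(\delta)$ labelled by $\lambda$ is $\Delta(S^\lambda)_{k+2t}$. By \cite{GL} it has a simple top $D^{(t,\lambda)}$, and these tops are all the simple modules. Here the label with $k=0$ is omitted when $\delta=0$.

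\begin{thm}[{cf.\ \cite[Theorem 6.6]{Shalile}}]\label{thm table}
Let $g\in G_{k+2t}$ have cycle type $(\alpha,0^l)$. The non-zero eigenvalues of $g$ on $D^{(t,\lambda)}$, with multiplicities, depend only on $\lambda$ and the cycle type, and not on $t$. There are none if $|\alpha|<k$. If $|\alpha|=k$, they are those of $\delta^l\gamma_\alpha$ on $D^\lambda$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop trace}, it suffices to find a $G$-module $L$ with $L_n=0$ for $n<k$ and $L_{k+2t}\cong D^{(t,\lambda)}$ for all $t\geq 0$. We use the standard construction of simple quotients (compare \cite[Section 6.2]{Green}). Put $M=\Delta(D^\lambda)$ and
$$K_n=\{w\in M_n\mid wu=0\text{ for all }u\in G(n,k)\}.$$
Then $K$ is a submodule of $M$. The quotient $L=M/K$ has $L_k=D^\lambda$, and $L_n=0$ for $n<k$.

Let $n=k+2t$. If $w\in M_n\setminus K_n$, then $wG(n,k)$ spans the simple module $M_k$, and $M_kG(k,n)$ spans $M_n$. So $w$ generates $M_n$, and $L_n$ is simple or zero. There are $u\in G(k,n)$ and $v\in G(n,k)$ such that $uv$ acts on $L_k$ as a non-zero scalar. For $k\geq1$ this follows by iterating $zc=1$, and for $k=0$ from $\delta\neq0$. Hence $L_n\neq 0$. As $L_n$ is a quotient of $\Delta(S^\lambda)_n$, it is $D^{(t,\lambda)}$.
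\end{proof}

The ordinary characters, and the modular characters of \cite[Definition 5.8]{Shalile}, are computed from these eigenvalues. Order the rows $\lambda$ and the columns $\alpha$ of either table by decreasing size, reading the entry for empty $\alpha$ as $\dim L_0$. Then the table of $\brd$ is block lower triangular, and its two diagonal blocks are the tables of $\Sigma_r$ and $B_{r-2}(\delta)$.

\section{$\chi$-conjugacy classes}

For $p>0$, the \emph{$p'$-part} $\alpha_{p'}$ of a partition $\alpha$ is the cycle type of the $p'$-part of the permutation $\gamma_\alpha$. It arises by replacing each part $p^is$, where $p\nmid s$, by $p^i$ parts equal to $s$. For $p=0$ put $\alpha_{p'}=\alpha$. Let $F^k$ be the natural permutation module of $\Sigma_k$.

\begin{lem}\label{lem sym}
Let $\alpha$ and $\beta$ be partitions of $k$.
\begin{enumerate}[(i)]
\item If $\alpha_{p'}=\beta_{p'}$, then $\gamma_\alpha$ and $\gamma_\beta$ have the same trace on every $F\Sigma_k$-module.
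\item If they have the same trace on $\Lambda^jF^k$ for $0\leq j\leq k$, then $\alpha_{p'}=\beta_{p'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $p>0$. Write $\gamma_\alpha=\tau\sigma=\sigma\tau$, where $\tau$ has $p$-power order and $\sigma$ has cycle type $\alpha_{p'}$. Then $\gamma_\alpha-\sigma=(\tau-1)\sigma$ is nilpotent, so has trace zero. The same applies to $\beta$.

(ii) Up to sign, the traces of $\gamma_\alpha$ on the exterior powers are the coefficients of its characteristic polynomial $\prod_i(X^{\alpha_i}-1)$ on $F^k$. Since $X^{ps}-1=(X^s-1)^p$ in characteristic $p>0$, this polynomial is unchanged when $\alpha$ is replaced by $\alpha_{p'}$. The largest part $s$ of $\alpha_{p'}$ is the largest multiplicative order of a root in an algebraic closure of $F$. Dividing by $X^s-1$ and repeating recovers $\alpha_{p'}$.
\end{proof}

\begin{thm}[{\cite[Theorem 7.1]{Shalile}}]\label{thm chi}
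Let $h_1,h_2\in H$ have lifts of cycle types $(\alpha,0^l)$ and $(\beta,0^m)$. Then $h_1$ and $h_2$ are $\chi$-conjugate if and only if
$$\delta^l=\delta^m=0,\qquad\text{or}\qquad \delta^l=\delta^m\ \text{ and }\ \alpha_{p'}=\beta_{p'}.$$
\end{thm}

\begin{proof}
By Example~\ref{ex modules}(i) and Proposition~\ref{prop trace}, the two elements are $\chi$-conjugate if and only if
\begin{equation}\label{eq chi}
\delta^l\,\tr(\gamma_\alpha\mid M_{|\alpha|})=\delta^m\,\tr(\gamma_\beta\mid M_{|\beta|})
\end{equation}
for every $G$-module $M$.

($\Longleftarrow$) This follows from Lemma~\ref{lem sym}(i), since $\alpha_{p'}=\beta_{p'}$ implies $|\alpha|=|\beta|$.

($\Longrightarrow$) Suppose that $\delta^l$ and $\delta^m$ are not both zero. By symmetry we may assume that $\delta^l\neq0$, and that $\delta^m=0$ or $|\beta|\leq|\alpha|$. Put $k=|\alpha|$ and take $M=\Delta(\Lambda^jF^k)$ in \eqref{eq chi}. For $j=0$ the left side is $\delta^l\neq0$. Hence $\delta^m\neq0$ and $M_{|\beta|}\neq0$, which forces $|\beta|=k$. The equation for $j=0$ now reads $\delta^l=\delta^m$. Cancelling this factor in the equations for all $j$, we obtain $\alpha_{p'}=\beta_{p'}$ from Lemma~\ref{lem sym}(ii).
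\end{proof}

The condition $\delta^l=\delta^m$ means $l=m$ if $\delta$ has infinite order, and $l\equiv m\pmod n$ if $\delta$ has order $n$. If $\delta=0$, it means that $l$ and $m$ are both zero or both positive. These are the three cases listed in \cite{Shalile}.

\begin{rk}\label{rk ppart}
In \cite{Shalile}, $\alpha_{p'}$ is also meant to be the cycle type of the $p'$-part of $\gamma_\alpha$, but the recipe given before Proposition 6.9 replaces each part divisible by $p$ by ones. The theorem requires the definition above. For $p=2$, the $p'$-part of $(6)$ is $(3,3)$. The types $(6)$ and $(1^6)$ are not $\chi$-conjugate, since $X^6-1\neq(X-1)^6$.
\end{rk}

\end{document}
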